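\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mytheo}{Theorem}
\renewcommand{\themytheo}{\Alph{mytheo}}
\newtheorem{mycor}[mytheo]{Corollary}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\oM}{\overline{M}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\Dirac}{\mathrm{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Legendrian knots and inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

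\begin{document}

\begin{abstract}
We give a short proof of the Mrowka--Rollin generalization of Bennequin's inequality, which holds for Legendrian knots in the contact boundary of a $4$--manifold with nonzero Kronheimer--Mrowka invariant. No handle is attached and no solutions are glued. We make the surface symplectic, inflate the symplectic form along it, and obtain the inequality from one energy estimate for the Seiberg--Witten equations.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{KM}, Kronheimer and Mrowka associated to a $4$--manifold $\oM$ with contact boundary $(Y,\xi)$ a function
\[
\sw_{\oM,\xi}\colon \spinc(\oM,\xi)\to\mathbb Z ,
\]
defined up to sign by counting monopoles. Its argument is a pair $(\gs,h)$, where $\gs$ is a $\spinc$--structure on $\oM$ and $h$ identifies $\gs|_Y$ with the $\spinc$--structure of $\xi$. Mrowka and Rollin \cite{MR} proved that Bennequin's inequality holds for surfaces in $\oM$ whenever this invariant is nonzero. Their proof rests on an excision theorem, and the gluing analysis behind that theorem occupies most of their paper. Here we prove the inequality directly. The only results on monopoles that we quote for this purpose are that the invariant is well defined and that each solution decays exponentially.

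\subsection{Conventions and classical invariants}

The manifold $\oM$ is smooth, compact, connected and oriented. Its boundary $Y$ may be disconnected, and $\xi$ is an oriented contact structure inducing the boundary orientation. We write $W=W^+\oplus W^-$ for the spinor bundle of $\gs$ and put $L=\det W^+$. Thus $h$ identifies $L|_Y$ with $\xi$.

Let $\Sigma\subset\oM$ be a compact oriented embedded surface with $\partial\Sigma\subset Y$. After pushing its interior inwards, we may assume that $\Sigma$ meets $Y$ only along $\partial\Sigma$, and transversely. A vector field $v$ in $Y$ normal to $\partial\Sigma$ determines a self-intersection number $\Sigma\cdot_v\Sigma$, the relative Euler number of the normal bundle. A nowhere zero section $v$ of $\xi$ along $\partial\Sigma$ determines a relative Chern number $\ip{c_1(L,v),\Sigma}$.

If $K=\partial\Sigma$ is Legendrian, with tangent field $\dot K$, and $V$ is transverse to $\xi$, then as in \cite{MR} we set
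\[
\tb(K,\Sigma)=\Sigma\cdot_V\Sigma,\qquad
r(K,\Sigma,\gs,h)=\ip{c_1(L,\dot K),\Sigma}.
\]
Reversing the orientation of $\Sigma$ preserves $\tb$ and changes the sign of $r$. If $\Gamma=\partial\Sigma$ is positively transverse to $\xi$, its \emph{self-linking number} is
\begin{equation}\label{eq:sl}
\slk(\Gamma,\Sigma,\gs,h)=\Sigma\cdot_v\Sigma-\ip{c_1(L,v),\Sigma},
\end{equation}
where $v$ is any nowhere zero section of $\xi|_\Gamma$. Changing $v$ changes both terms by the same winding number, so the difference is well defined.

\subsection{Main results}

The following is Theorem A of \cite{MR}.

\begin{mytheo}[Mrowka--Rollin]\label{theo:main}
Suppose that $\sw_{\oM,\xi}(\gs,h)\neq0$. If a Legendrian knot $K\subset Y$ bounds a compact connected orientable surface $\Sigma\subset\oM$, then
\[
\chi(\Sigma)+\tb(K,\Sigma)+|r(K,\Sigma,\gs,h)|\le 0 .
\]
\end{mytheo}

An overtwisted disk has $\chi=1$ and $\tb=0$, while a weak symplectic filling has nonzero invariant \cite[Theorem 1.1]{KM}. So, as in \cite{MR}, one obtains the next statement, whose second half is due to Eliashberg \cite{El}.

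\begin{mycor}
If $\xi$ is overtwisted, then $\sw_{\oM,\xi}$ vanishes identically. Weakly symplectically semi-fillable contact structures are tight.
\end{mycor}

Theorem~\ref{theo:main} goes back to Bennequin \cite{B} and Rudolph \cite{R} for the sphere and the ball, and to Akbulut--Matveyev \cite{AM} and Lisca--Mati\'c \cite{LM} for Stein surfaces. In \cite{MR} the knot is first summed with trefoils. The surface is then closed up by a Weinstein handle and blown up, and the adjunction inequality is applied to it. Excision is needed to show that the invariant survives these operations. Wu \cite{Wu} carried out the same plan in Heegaard Floer homology, and Iida, Konno and Taniguchi \cite{IKT} did so with a Bauer--Furuta type invariant. Echeverria \cite{Ec} extended the gluing argument to monopole Floer homology. Hedden and Raoux \cite{HR} obtain inequalities of this type for null-homologous links from knot Floer homology.

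We deduce Theorem~\ref{theo:main} from a vanishing theorem on $\oM$ itself. Its terminology is recalled in Section~\ref{sec:monopoles}.

\begin{mytheo}\label{theo:vanish}
Let $\Sigma\subset\oM$ be a compact oriented surface without closed components, whose boundary is a positively transverse link $\Gamma\subset Y$. If
\[
\chi(\Sigma)+\slk(\Gamma,\Sigma,\gs,h)>0,
\]
then there are an admissible metric and a nonempty open set of perturbations for which the Seiberg--Witten equations of $(\gs,h)$ have no solution. In particular $\sw_{\oM,\xi}(\gs,h)=0$.
\end{mytheo}

The strategy is as follows. The symplectic form of the conical end extends over a tube $\Sigma\times D$. On this tube, $\gs$ differs from the canonical $\spinc$--structure by a line bundle of some degree $n$, and the hypothesis says that $n<0$. We add a large area $\kappa$ to the disks $D$. This adds $2\pi n\kappa$ to the topological term that bounds the energy of a monopole. The part of $\oM$ that is not symplectic is left unchanged, and it causes an error of lower order. For large $\kappa$ the energy would be negative.

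The ingredients have well known sources. Inflation is due to Lalonde and McDuff \cite{LaM}. Our version creates a long neck around $\Sigma$, as in the proof of the Thom conjecture \cite{KM2}. Symplectic tubes around smooth surfaces are also used by Gay and Kirby \cite{GK}. The energy inequality is that of Taubes \cite{T1,T2}, adapted to conical ends in \cite[Lemma 3.17]{KM}, and we write it with the vorticity form of vortex theory \cite{JT}. The way we bound the full curvature by its self-dual part appears in \cite[Section 2.2]{MR}. What we add is the observation that inflation and the energy inequality together give Theorem~\ref{theo:main}.

\begin{remark}
The excision theorem \cite[Theorem D]{MR} is of independent interest. We neither use it nor reprove it.
\end{remark}

\subsection{Monopoles on a conical end}\label{sec:monopoles}

\subsubsection*{The canonical spinor}
Let $(g,\omega,J)$ be an almost Hermitian structure in dimension $4$, with $\omega$ not necessarily closed. Its canonical spinor bundles are $W_J^+=\Lambda^{0,0}\oplus\Lambda^{0,2}$ and $W_J^-=\Lambda^{0,1}$. Put $\Psi=(1,0)$ and write $\rho$ for Clifford multiplication. An orthonormal coframe is \emph{unitary} if $\omega=e^1\wedge e^2+e^3\wedge e^4$. In such a coframe, $\rho(e^1)\Psi$ and $\rho(e^3)\Psi$ form an orthonormal basis of $W_J^-$, and
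\begin{equation}\label{eq:cliff}
\rho(e^2)\Psi=i\rho(e^1)\Psi,\qquad \rho(e^4)\Psi=i\rho(e^3)\Psi .
\end{equation}
Hence $\ip{iF,\omega}=-\ip{\rho(F)\Psi,\Psi}$ for every imaginary $2$--form $F$. Also $b\mapsto\rho(b)\Psi$ is an isomorphism from imaginary $1$--forms to $W_J^-$. There is therefore a unique spin connection $B$ on $W_J$ with
\[
\Dirac_B\Psi=0 .
\]

\subsubsection*{The equations}
Let $M=\oM\cup([1,\infty)\times Y)$. A contact form $\eta$ and a compatible complex structure $J_\xi$ on $\xi$ make the end an almost K\"ahler cone, with
\[
\omega=\tfrac12d(t^2\eta),\qquad g=dt^2+t^2\eta^2+\tfrac12t^2\,d\eta(\cdot,J_\xi\cdot).
\]
A metric on $M$ is \emph{admissible} if it agrees with such a cone outside a compact set. On the end, $h$ identifies $W$ with $W_J$. The identification of $L=\Lambda^2_{\mathbb C}TM$ with $\xi$ matches $\partial_t\wedge v$ with $v$.

We use the normalizations of \cite[Section 1.3]{MR}. For a spin connection $A$, the form $F_A$ is half the curvature of $L$. If $s$ denotes the scalar curvature, the Lichnerowicz formula on $W^+$ reads $\Dirac_A^2=\nabla_A^*\nabla_A+s/4+\rho(F_A^+)$. The Seiberg--Witten equations are
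\begin{equation}\label{eq:sw}
\rho(F_A^+)=\{\Phi\otimes\Phi^*\}_0+\mu+\varpi,\qquad \Dirac_A\Phi=0 .
\end{equation}
Here $\mu$ and $\varpi$ are traceless Hermitian endomorphisms of $W^+$. The term $\mu$ is smooth and equals $\rho(F_B^+)-\{\Psi\otimes\Psi^*\}_0$ outside a compact set. The perturbation $\varpi$ lies in the Banach space $\cN=e^{-\delta t}C^k$, for fixed $\delta>0$ and large $k$. Solutions are required to have $A-B$ and $\Phi-\Psi$ in $L^2_l$ on the end, with $l$ large. They are taken modulo gauge transformations asymptotic to $1$.

\begin{theo}[Kronheimer--Mrowka \cite{KM}]\label{theo:km}
Fix an admissible metric and a term $\mu$ as above.
\begin{enumerate}
\item[(i)] For a dense set of $\varpi\in\cN$, the moduli space is a compact oriented manifold. The integer $\sw_{\oM,\xi}(\gs,h)$ is its signed count if its dimension is zero, and is $0$ otherwise. Up to sign, it is independent of $\eta$, $J_\xi$, the metric, $\mu$ and $\varpi$.
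\item[(ii)] Each solution has a gauge in which $A-B$ and $\Phi-\Psi$ decay exponentially, together with their first two derivatives.
\end{enumerate}
\end{theo}

Part (i) is the definition of the invariant, and part (ii) is \cite[Proposition 3.15 and Corollary 3.16]{KM}. We use (ii) only for convergence of integrals, integration by parts and the limit $|\Phi|\to1$. No uniformity in the metric is required.

\section{Inflation}

Until the end of Section~\ref{sec:energy}, $\Sigma$ is a surface without closed components and $\Gamma=\partial\Sigma$ is positively transverse. We may assume that $\Sigma$ is a product near $Y$, and we put $S=\Sigma\cup([1,\infty)\times\Gamma)\subset M$.

\subsection{A symplectic tube}

Let $D\subset\mathbb C$ be a small disk about $0$, with coordinate $z=x+iy$, and let $\gamma=x\,dy-y\,dx$. Each component of $\Gamma$ has a neighborhood $S^1\times D$ on which $\xi=\ker(d\theta+\gamma)$; see \cite[Section 2.5]{Ge}. Every framing arises from such coordinates, because the substitution
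\[
z\longmapsto z\,e^{im\theta}(1-m|z|^2)^{-1/2},\qquad m\in\mathbb Z,
\]
only divides $d\theta+\gamma$ by $1-m|z|^2$. The normal bundle of $\Sigma$ is trivial, and we use the framing induced by a trivialization. After shrinking $D$, we obtain a tubular neighborhood $S\times D\subset M$ that meets the end in $[1,\infty)\times\Gamma\times D$.

Choose $\eta$ equal to $d\theta+\gamma$ on $\Gamma\times D$, and choose $J_\xi$ to be pulled back from $D$ there. On the end of the tube, the cone is then given by
\[
\omega=d\bigl(\tfrac12t^2d\theta+\tfrac12t^2\gamma\bigr),\qquad
g=dt^2+t^2(d\theta+\gamma)^2+t^2|dz|^2 .
\]

We now extend this structure over the whole tube. Extend $t$ to a positive function $q$ on $S$. Extend $dt^2+t^2d\theta^2$ to a metric on $S$ for which each component of $\Sigma$ has area $\pi$ times the number of its boundary circles. By the relative de Rham theorem, the area form then has a primitive $\lambda_S$ extending $\frac12t^2d\theta$. Put
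\[
\lambda=\lambda_S+\tfrac12q^2\gamma .
\]
Let $u^1,u^2$ be a local oriented orthonormal coframe of $S$, write $dq=q_1u^1+q_2u^2$, and set
\[
e^1=u^1-qq_2\gamma,\qquad e^2=u^2+qq_1\gamma .
\]
Then
\begin{equation}\label{eq:tube}
\omega:=d\lambda=e^1\wedge e^2+q^2dx\wedge dy,\qquad g:=(e^1)^2+(e^2)^2+q^2|dz|^2
\end{equation}
form an almost K\"ahler structure on $S\times D$. It does not depend on the coframe, since $(e^1,e^2)$ rotates with $(u^1,u^2)$. On the end, the choice $u^1=dt$, $u^2=t\,d\theta$ gives $e^1=dt$, $e^2=t\eta$ and $\lambda=\frac12t^2\eta$, so we recover the cone.

We now have an almost K\"ahler structure $(g,\omega,J)$, with $\omega=d\lambda$, on the open set $U=\{t>1\}\cup(S\times D)$. Fix a smaller closed disk $D'\subset D$ about $0$, and put $Z=\{t\ge2\}\cup(S\times D')$. Replace $U$ by a neighborhood of $Z$ whose closure lies in the original $U$. We can then extend $g$ from $U$ to an admissible metric on $M$, and likewise for the connections and endomorphisms chosen below.

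Fix a smooth function $\phi\colon M\to[0,1]$ that is supported in $U$ and equals $1$ near $Z$. The closure $N$ of $\{\phi<1\}$ is compact and disjoint from $Z$.

Over $U$ we have $W=W_J\otimes E$ for a Hermitian line bundle $E$, which $h$ trivializes where $t\ge1$. Let $n$ be the degree of $E$ on $\Sigma$ relative to this trivialization.

\begin{lemma}\label{lem:degree}
$\chi(\Sigma)+\slk(\Gamma,\Sigma,\gs,h)=-2n$.
\end{lemma}

\begin{proof}
Take $v=\partial_x$ in \eqref{eq:sl}, so that $\Sigma\cdot_v\Sigma=0$. Along $\Sigma$ we have $\gamma=0$, so $TM=T\Sigma\oplus\mathbb C\partial_x$ as complex bundles. Thus $L=\Lambda^2_{\mathbb C}TM\otimes E^2$ restricts to $T\Sigma\otimes E^2$. The section $v$ corresponds to the outward normal $\partial_t$ times the trivialization of $E^2$. Hence $\ip{c_1(L,v),\Sigma}=\chi(\Sigma)+2n$.
\end{proof}

\subsection{A family of metrics}

Fix a smooth function $f\colon D\to[0,1]$ that is supported in $D'$ and equals $1$ near $0$. Fix also a smooth function $\psi\colon\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For small $\eps>0$, put
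\[
w=\frac{f(z)}{|z|^2+\eps},\qquad \tau=w\,dx\wedge dy,\qquad \kappa=\int_D\tau .
\]
Then $\kappa\to\infty$ as $\eps\to0$, and we assume $\kappa\ge1$. Regard $\tau$ as a closed form on $M$, supported in $S\times D'$. Let $\psi_\eps=\psi(\eps t)$, extended by $1$ over $\oM$, and define
\[
g_\eps=g+\psi_\eps w\,|dz|^2,\qquad \omega_\eps=\omega+\psi_\eps\tau .
\]
The metric $g_\eps$ is admissible, and $(g_\eps,\omega_\eps,J)$ is almost Hermitian on $U$. On the tube it has the unitary coframe
\begin{equation}\label{eq:coframe}
e^1,\quad e^2,\quad e^3=Q\,dx,\quad e^4=Q\,dy,\qquad\text{where } Q^2=q^2+\psi_\eps w .
\end{equation}

From now on, norms, integrals and the connection $B$ refer to $g_\eps$. The letter $C$ denotes constants independent of $\eps$ and of any solution under consideration. Outside $S\times D'$, and in particular near $N$, the geometry does not depend on $\eps$. We have
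\begin{equation}\label{eq:sizes}
\vol(\oM)\le C\kappa,\qquad |(1-\psi_\eps)\tau|\le\eps .
\end{equation}
The first bound follows from \eqref{eq:coframe}. The second holds because $|\tau|\le w/t^2\le\eps$ where $t\ge1/\eps$.

\begin{lemma}\label{lem:bounded}
We have $|s|\le C$ on $M$, and $|F_B|+|\nabla_B\Psi|\le C$ on $U$.
\end{lemma}

\begin{proof}
Outside $S\times D'$ this follows from compactness and the homogeneity of the cone. Cover $S\times D'$ by finitely many coframes \eqref{eq:coframe}, using $u^1=dt$, $u^2=t\,d\theta$ on the end and compact charts elsewhere. Let $(e_i)$ be the dual frame, and write $de^i=\sum_{j<k}c^i_{jk}\,e^j\wedge e^k$. In the associated spinor frame, $\rho$ and $\Psi$ are constant. So the coefficients of the Levi-Civita connection and of $B$ are universal linear combinations of the $c^i_{jk}$. It suffices to bound the $c^i_{jk}$ and their derivatives $e_l(c^i_{jk})$.

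These bounds hold when $w$ is replaced by $0$, again by compactness and homogeneity. In that frame the first two derivatives of $\log q$ and of $\psi_\eps$ are bounded as well. Restoring $w$ leaves $e_1,e_2$ unchanged and multiplies $e_3,e_4$ by $q/Q\le1$. The forms $de^1,de^2$ do not change, so each of their coefficients is multiplied by a nonnegative power of $q/Q$. Finally $de^j=d\log Q\wedge e^j$ for $j=3,4$. It therefore remains to bound $e_i\log Q$ and $e_je_i\log Q$.

For $m\le2$, the partial derivatives of $w$ of order $m$ are bounded by $C(1+w)^{1+m/2}$. This is a direct computation for $(|z|^2+\eps)^{-1}$ near $z=0$, and away from $0$ the function $w$ is bounded in $C^2$. Moreover $1+w\le CQ^2$, since at each point either $\psi_\eps=1$ or $w\le1/\eps\le t^2$. Thus
\[
|\partial^mw|\le CQ^{2+m}\qquad(m=0,1,2).
\]
On functions of $z$, the fields $e_1,e_2,e_3,e_4$ act as $0$, $0$, $Q^{-1}\partial_x$, $Q^{-1}\partial_y$. Differentiating $Q^2=q^2+\psi_\eps w$ once gives $|e_i(Q^2)|\le CQ^2$, which bounds $e_i\log Q$. Using this bound and differentiating again gives $|e_je_i(Q^2)|\le CQ^2$, which bounds $e_je_i\log Q$.
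\end{proof}

We now multiply $g$, $g_\eps$, $\lambda$, $\omega$, $\omega_\eps$, $\tau$ and $\kappa$ by a large constant $R^2$, independent of $\eps$. The metrics remain admissible, with $Rt$ as the cone coordinate. The bounds \eqref{eq:sizes} and Lemma~\ref{lem:bounded} persist, and $|\nabla_B\Psi|$ is divided by $R$. So we may assume
\begin{equation}\label{eq:small}
|\nabla_B\Psi|\le\tfrac14\quad\text{on }U .
\end{equation}

\subsection{A family of Seiberg--Witten equations}

The coframes \eqref{eq:coframe} identify the unitary frame bundles for different values of $\eps$. We may thus regard $W$, $W_J$, $E$ and $h$ as fixed. Choose a unitary connection $a_0$ on $E$ that is independent of $\eps$ and trivial where $t\ge1$. Choose a spin connection $A_0$ on $W$ and a term $\mu$, both independent of $\eps$ outside $S\times D'$, such that
\[
A_0=B\otimes a_0,\qquad \mu=\rho(F_B^+)-\{\Psi\otimes\Psi^*\}_0\qquad\text{on }U .
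\]
The second formula makes sense because $W^+$ and $W_J^+$ have the same endomorphism bundle. Lemma~\ref{lem:bounded} gives $|\mu|\le C$.

We consider perturbations with
\begin{equation}\label{eq:pert}
\sup|\varpi|<1,\qquad \int_M|\varpi|<1 .
\end{equation}
For each $\eps$ these form an open neighborhood of $0$ in $\cN$.

Let $(A,\Phi)$ be a solution of \eqref{eq:sw} for these data, in the gauge of Theorem~\ref{theo:km}(ii). Write $A=A_0+b$ on $M$. On $U$, write
\[
A=B\otimes a,\qquad a=a_0+b,\qquad \Phi=\alpha\Psi+\beta,
\]
where $\alpha$ is a section of $E$ and $\beta$ is a section of $\Lambda^{0,2}\otimes E$. On $U$ the curvature equation becomes
\begin{equation}\label{eq:curv}
\rho(F_a^+)=\{\Phi\otimes\Phi^*\}_0-\{\Psi\otimes\Psi^*\}_0+\varpi .
\end{equation}
The \emph{energy} of the solution is the finite number
\[
\cE=\int\phi^2\bigl(|\nabla_a\alpha|^2+(1-|\alpha|^2)^2+|\beta|^2\bigr).
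\]

\section{Energy}\label{sec:energy}

Consider the real forms $j=\im(\bar\alpha\,\nabla_a\alpha)$ and
\begin{equation}\label{eq:vort}
\Omega=iF_a+dj=(1-|\alpha|^2)\,iF_a+\im\bigl(\overline{\nabla_a\alpha}\wedge\nabla_a\alpha\bigr)
\end{equation}
on $U$. We estimate $\int\phi^2\,\Omega\wedge\omega_\eps$ from below using the equations, and from above using the fact that $\Omega$ represents $2\pi c_1(E)$.

\subsection{Bounds on the spinor and the curvature}

\begin{lemma}\label{lem:apriori}
We have $|\Phi|\le C$ and $\int\phi^2|F_a|^2\le C(\cE+\kappa)$.
\end{lemma}

\begin{proof}
Since $|\Phi|\to1$ at infinity, either $|\Phi|\le1$ everywhere or $|\Phi|$ attains its maximum. At a maximum, the Lichnerowicz formula gives
\[
0\le\tfrac12\Delta|\Phi|^2\le-\tfrac12|\Phi|^4+\bigl(\tfrac14|s|+|\mu|+|\varpi|\bigr)|\Phi|^2 .
\]
This proves the first bound. By \eqref{eq:curv}, it follows that on $U$
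\[
|F_a^+|\le C\bigl(\bigl|1-|\alpha|^2\bigr|+|\beta|+|\varpi|\bigr).
\]

The form $F_{a_0}$ is bounded, because $g_\eps\ge g$, and it is supported in $\oM$. So $\int_U|F_{a_0}|^2\le C\kappa$ by \eqref{eq:sizes}. Outside $N$ we have $\phi=1$ and $d^+b=F_a^+-F_{a_0}^+$. On $N$, which has fixed volume, $d^+b=F_A^+-F_{A_0}^+$ is bounded by \eqref{eq:sw}. Therefore $\int_M|d^+b|^2\le C(\cE+\kappa)$.

Stokes' theorem gives $\int_Mdb\wedge db=0$, that is, $\int_M|db|^2=2\int_M|d^+b|^2$. The second bound follows, since $F_a=F_{a_0}+db$.
\end{proof}

\subsection{The lower bound}

The following estimate does not require $\omega_\eps$ to be closed. This is what allows us to cut off $\tau$ at infinity.

\begin{prop}\label{prop:lower}
$\displaystyle\int\phi^2\,\Omega\wedge\omega_\eps\ge\tfrac14\cE-C$.
\end{prop}

\begin{proof}
Taking components of \eqref{eq:curv}, and using $|\Phi|\le C$, we get
\begin{align}
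\ip{iF_a,\omega_\eps}&=\tfrac12(1-|\alpha|^2+|\beta|^2)+O(|\varpi|),\label{eq:diag}\\
\ip{\rho(F_a^+)\,\alpha\Psi,\beta}&=|\alpha|^2|\beta|^2+O(|\varpi|).\label{eq:offdiag}
\end{align}
The error terms have bounded integrals by \eqref{eq:pert}.

In a unitary coframe write $\nabla_a\alpha=\sum\alpha_ke^k$. From $\Dirac_B\Psi=0$ and \eqref{eq:cliff},
\[
\Dirac_A(\alpha\Psi)=(\alpha_1+i\alpha_2)\rho(e^1)\Psi+(\alpha_3+i\alpha_4)\rho(e^3)\Psi .
\]
Hence
\[
|\Dirac_A(\alpha\Psi)|^2=|\nabla_a\alpha|^2-2\im(\bar\alpha_1\alpha_2+\bar\alpha_3\alpha_4)\le2|\nabla_a\alpha|^2 .
\]
Combining this identity with \eqref{eq:vort} and \eqref{eq:diag} gives
\begin{equation}\label{eq:point}
\ip{\Omega,\omega_\eps}=\tfrac12(1-|\alpha|^2)(1-|\alpha|^2+|\beta|^2)+|\nabla_a\alpha|^2-|\Dirac_A(\alpha\Psi)|^2+O(|\varpi|).
\end{equation}

It remains to estimate the Dirac term. Subtract $\alpha$ times the Lichnerowicz formula for $\Dirac_B^2\Psi=0$ from the Lichnerowicz formula for $\Dirac_A^2(\alpha\Psi)$. This yields
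\[
\Dirac_A^2(\alpha\Psi)=(\nabla_a^*\nabla_a\alpha)\Psi-2\sum_k\alpha_k\nabla_{B,e_k}\Psi+\rho(F_a^+)\,\alpha\Psi .
\]
The first term is orthogonal to $\beta$. So \eqref{eq:small} and \eqref{eq:offdiag} give
\[
-\re\ip{\Dirac_A^2(\alpha\Psi),\beta}\le\tfrac12|\nabla_a\alpha|\,|\beta|-|\alpha|^2|\beta|^2+C|\varpi| .
\]
The Dirac equation says that $\Dirac_A(\alpha\Psi)=-\Dirac_A\beta$. Integrating by parts,
\begin{align*}
\int\phi^2|\Dirac_A(\alpha\Psi)|^2
&=-\re\int\bigl\langle\phi^2\Dirac_A^2(\alpha\Psi)+2\phi\,\rho(d\phi)\Dirac_A(\alpha\Psi),\,\beta\bigr\rangle\\
&\le\int\phi^2\bigl(\tfrac12|\nabla_a\alpha|\,|\beta|-|\alpha|^2|\beta|^2\bigr)+2\sqrt2\int\phi\,|d\phi|\,|\nabla_a\alpha|\,|\beta|+C\\
&\le\int\phi^2\bigl(\tfrac34|\nabla_a\alpha|^2+\tfrac14|\beta|^2-|\alpha|^2|\beta|^2\bigr)+4\int|d\phi|^2|\beta|^2+C .
\end{align*}
The integral of $|d\phi|^2|\beta|^2$ is bounded, as $d\phi$ is supported in $N$. Since $\omega_\eps$ is self-dual, integrating \eqref{eq:point} against $\phi^2$ now gives
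\[
\int\phi^2\,\Omega\wedge\omega_\eps\ge\int\phi^2\Bigl(\tfrac14|\nabla_a\alpha|^2+\tfrac12(1-|\alpha|^2)^2+\bigl(\tfrac14+\tfrac12|\alpha|^2\bigr)|\beta|^2\Bigr)-C .\qedhere
\]
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
$\displaystyle\int\phi^2\,\Omega\wedge\omega_\eps\le2\pi n\kappa+C\sqrt{\cE+\kappa}+C\eps(\cE+\kappa)$.
\end{prop}

\begin{proof}
Write $\omega_\eps=\tau+\omega-(1-\psi_\eps)\tau$. We treat the three terms in turn.

We have $\Omega=iF_{a_0}+d(ib+j)$, and both $b$ and $j$ decay exponentially. So the integral of $\Omega$ over $S\times\{z\}$ is $2\pi n$ for every $z\in D'$. Since $\phi=1$ on the support of $\tau$, Fubini's theorem gives
\[
\int\phi^2\,\Omega\wedge\tau=2\pi n\kappa .
\]

Next, $\Omega\wedge\omega=d(iF_a\wedge\lambda+j\wedge\omega)$ on $U$, and $|\lambda|$ grows only linearly on the end. Hence
\[
\int\phi^2\,\Omega\wedge\omega=-\int2\phi\,d\phi\wedge(iF_a\wedge\lambda+j\wedge\omega).
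\]
The right-hand integrand is supported in $N$, where $\lambda$, $\omega$ and the metric do not depend on $\eps$. By Lemma~\ref{lem:apriori} and the Cauchy--Schwarz inequality, the integral is at most
\[
C\int_N\phi\,\bigl(|F_a|+|\nabla_a\alpha|\bigr)\le C\sqrt{\cE+\kappa}.
\]

Finally, the second expression in \eqref{eq:vort} gives
\[
|\Omega|\le C\bigl((1-|\alpha|^2)^2+|F_a|^2+|\nabla_a\alpha|^2\bigr).
\]
So $\int\phi^2|\Omega|\le C(\cE+\kappa)$ by Lemma~\ref{lem:apriori}. By \eqref{eq:sizes}, the term $(1-\psi_\eps)\tau$ contributes at most $C\eps(\cE+\kappa)$.
\end{proof}

\section{Proof of the main theorems}

\subsection{The proof of Theorem~\ref{theo:vanish}}

By Lemma~\ref{lem:degree}, the hypothesis means that $n\le-1$. Suppose that a solution exists for the metric $g_\eps$ and a perturbation satisfying \eqref{eq:pert}. Propositions~\ref{prop:lower} and \ref{prop:upper}, together with $\kappa\ge1$, give
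\[
\tfrac14(\cE+\kappa)\le\tfrac14\cE-2\pi n\kappa\le C\sqrt{\cE+\kappa}+C\eps(\cE+\kappa).
\]
Dividing by $\cE+\kappa$, we find
\[
\tfrac14\le C\kappa^{-1/2}+C\eps .
\]
This is false for small $\eps$, because $\kappa\to\infty$ as $\eps\to0$. For such $\eps$ the moduli space is empty for every perturbation in the open set \eqref{eq:pert}. By Theorem~\ref{theo:km}(i), $\sw_{\oM,\xi}(\gs,h)=0$. \qed

\subsection{The proof of Theorem~\ref{theo:main}}

Orient $\Sigma$, and orient $K$ as its boundary. Extend $-J_\xi\dot K$ to a nowhere zero section $v$ of $\xi$ near $K$. Along $K$, the field $v$ defines the same framing as a field transverse to $\xi$. As a section of $\xi$, it is homotopic to $\dot K$. Thus
\[
\Sigma\cdot_v\Sigma=\tb(K,\Sigma),\qquad \ip{c_1(L,v),\Sigma}=r(K,\Sigma,\gs,h).
\]

Push $K$ for a short time along the flow of $v$, and carry $\Sigma$ along by an ambient isotopy. We obtain a knot $\Gamma$ bounding a surface $\Sigma'$. The knot $\Gamma$ is positively transverse, because $\eta(v)=0$ and so
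\[
(\mathcal L_v\eta)(\dot K)=d\eta(v,\dot K)=d\eta(\dot K,J_\xi\dot K)>0 .
\]
The two integers above are constant during the isotopy. Hence \eqref{eq:sl} gives
\[
\slk(\Gamma,\Sigma',\gs,h)=\tb(K,\Sigma)-r(K,\Sigma,\gs,h).
\]
Since $\sw_{\oM,\xi}(\gs,h)\ne0$, Theorem~\ref{theo:vanish} shows that
\[
\chi(\Sigma)+\tb(K,\Sigma)-r(K,\Sigma,\gs,h)\le0 .
\]
The opposite orientation of $\Sigma$ gives the same inequality with the sign of $r$ reversed. This proves Theorem~\ref{theo:main}. \qed

\end{document}
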